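# Lenth's Test for Unreplicated Factorials Does Not Control Its Error Rates in the Strong Sense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenth's test is a standard tool for analyzing unreplicated factorial experiments, and its critical values are tabulated with all effects set to zero. Whether the test keeps its level when some effects are active has been a long-standing open question. This paper answers it in the negative. With four contrasts, one large effect raises the size of the nominal 5% test above 6%. In every orthogonal saturated two-level design with 48 or more runs, both the individual and the experimentwise error rates exceed all sufficiently small nominal levels. We also find the exact exponential order of the worst inflation at small levels over all effect configurations. It is about $1.11^h$ for $h$ contrasts.

**Keywords:** Least favorable configuration; Multiple testing; Pseudo standard error; Saturated design; Strong control

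## 1. Introduction

Screening experiments are often run without replication and with as many effects as the design can estimate. No degrees of freedom remain for error, so the noise level must be inferred from the same estimates that are being tested. Many procedures do this (see Hamada and Balakrishnan, 1998), and that of Lenth (1989) is among the most widely used. A screening experiment is run because some effects are expected to be active, so its error rates should be controlled when they are.

We first recall the procedure. Let $X_i\sim N(\beta_i,\sigma^2)$, $i=1,\ldots,h$, be independent effect estimates, and let $A_i=|X_i|$. With $\lambda=3.75$, put
$$
M=\operatorname{med}\{A_i\},\qquad K=\#\{i:A_i<\lambda M\},\qquad S=\operatorname{med}\{A_i:A_i<\lambda M\}.
$$
The median of an even number of values is the average of the middle two. Lenth's pseudo standard error is $1.5S$. We absorb the factor $1.5$ into the critical value, so that $H_i:\beta_i=0$ is rejected when $A_i>kS$.

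Lenth took $k$ from an approximating $t$ distribution. Loughin (1998) and Ye and Hamada (2000) replaced this by calibration at $\boldsymbol\beta=\mathbf 0$. For the individual error rate (IER) and the experimentwise error rate (EER), the calibrated values are
$$
k_\alpha=\inf\{k:P_{\mathbf 0}(A_1>kS)\le\alpha\},\qquad
k^*_\alpha=\inf\{k:P_{\mathbf 0}(\max_i A_i>kS)\le\alpha\}.
$$
When $\beta_1=0$, the actual error rates are
$$
\mathrm{IER}_\alpha(\boldsymbol\beta)=P_{\boldsymbol\beta}(A_1>k_\alpha S),\qquad
\mathrm{EER}_\alpha(\boldsymbol\beta)=P_{\boldsymbol\beta}\Big(\max_{i:\beta_i=0}A_i>k_\alpha^* S\Big).
$$
An error rate is controlled *in the strong sense* if it is at most $\alpha$ for every such $\boldsymbol\beta$.

If $S$ were non-decreasing in each $A_i$, strong control would follow from stochastic ordering, as in Voss (1988). However, the values $(1,2,4,11)$ give $S=3$, while $(1,2,4,12)$ give $S=2$. Wang and Voss (2001, 2003) obtained strong control for other adaptive scale estimators, which they constructed to be monotone. For Lenth's own estimator, simulations have suggested that $\boldsymbol\beta=\mathbf 0$ is least favorable, and proving this has been posed as an open problem (see Voss and Wang, 2006). To our knowledge, neither a proof nor a counterexample has been published.

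We show that $\boldsymbol\beta=\mathbf 0$ need not be least favorable. Large effects are trimmed, so $S$ is computed from fewer observations and has a heavier lower tail. This can outweigh the upward shift that the same effects produce in the trimming threshold.

Section 2 contains the results and their proofs. Section 3 evaluates the bounds numerically, and Section 4 discusses their consequences and limits.

## 2. Error Rates Under Active Effects

By scale invariance we take $\sigma=1$. In this section we (i) give a counterexample at the 5% level; (ii) derive the tail of the test statistic and show that strong control fails in all large saturated two-level designs; and (iii) determine the order of the worst failure. We write $A_{(1)}\le\cdots\le A_{(h)}$ for the ordered $A_i$, and set
$$
u(x)=2\Phi(x)-1,\qquad \bar u(x)=1-u(x).
$$
Ties have probability zero and are ignored.

### 2.1. Failure at the 5% level

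Let us define
$$
p(k)=\frac2\pi\arcsin\frac1{1+k^2},\qquad
q(k)=\frac8{\pi^2}\left\{\frac2{k^3}-\frac6{k^5}+\frac{82}{5k^7}+\frac{8}{\lambda^3(1+k)^2}\right\}.
$$

**Theorem 2.1.** *Let $h=4$ and $\boldsymbol\beta=(0,0,0,t)$ with $t\ge20$. For $2\le k\le\lambda$,*
$$
P_{\mathbf 0}(A_1>kS)\le q(k),\qquad P_{\boldsymbol\beta}(A_1>kS)\ge p(k)-10^{-6}.
$$
*In particular, $\mathrm{IER}_{0.05}(\boldsymbol\beta)>0.06$.*

**Proof.** Here $M=(A_{(2)}+A_{(3)})/2$, so $A_{(3)}<2M$ and $K\ge3$. If $K=4$, then $S=M$, and only $A_{(4)}$ can exceed $kS$. If $K=3$, then $S=A_{(2)}$ and $A_{(4)}>\lambda M\ge kM$. The number of rejections is therefore
$$
I(A_{(4)}>kM)+I(A_{(4)}>\lambda M,\ A_{(3)}>kA_{(2)}).
$$
Let $\mathbf b=(A_2,A_3,A_4)/A_1$. By exchangeability,
$$
P_{\mathbf 0}(A_1>kS)=P_{\mathbf 0}(\mathbf b\in R_1)+P_{\mathbf 0}(\mathbf b\in R_2),
$$
where
$$
R_1=\{b_{(2)}+b_{(3)}<2/k\},\qquad R_2=\{b_{(2)}+b_{(3)}<2/\lambda,\ b_{(3)}>kb_{(2)}\}.
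$$
Integrating out $A_1$ shows that $\mathbf b$ has null density $(8/\pi^2)(1+|\mathbf b|^2)^{-2}$ on $(0,\infty)^3$.

Write $(b_{(1)},b_{(2)},b_{(3)})=(xvw,xv,x)$ with $v,w\in(0,1)$. Counting the six orderings, the volume element is $6x^2v\,dx\,dv\,dw$. The region $R_1$ becomes $x<2/\{k(1+v)\}$. Hence
$$
\begin{aligned}
\int_{R_1}d\mathbf b&=\frac{16}{k^3}\int_0^1\frac{v\,dv}{(1+v)^3}=\frac2{k^3},\\
\int_{R_1}|\mathbf b|^2d\mathbf b&=\frac{192}{5k^5}\int_0^1\frac{v+\frac43v^3}{(1+v)^5}\,dv=\frac3{k^5},\\
\int_{R_1}|\mathbf b|^4d\mathbf b&=\frac{768}{7k^7}\int_0^1\frac{v+\frac83v^3+\frac{28}{15}v^5}{(1+v)^7}\,dv=\frac{82}{15k^7},\\
\int_{R_2}d\mathbf b&=\frac{16}{\lambda^3}\int_0^{1/k}\frac{v\,dv}{(1+v)^3}=\frac8{\lambda^3(1+k)^2}.
\end{aligned}
$$
Using $(1+z)^{-2}\le1-2z+3z^2$ on $R_1$ and $(1+z)^{-2}\le1$ on $R_2$ gives the first inequality.

Next, suppose that $A_1>k\max(A_2,A_3)$ and $A_4>\lambda A_1$. Then $A_1/2<M<A_1$, so only $A_4$ is trimmed. Thus $S=\max(A_2,A_3)$, and $H_1$ is rejected.

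The first of these two events is a pair of square cones in $\mathbb R^3$, each of solid angle $4\arcsin\{1/(1+k^2)\}$. Its probability is therefore $p(k)$. The second event fails with probability at most
$$
P(X_4<\lambda|X_1|)\le 2\Phi\big(-t/\sqrt{1+\lambda^2}\big)<10^{-6}.
$$
This proves the second inequality.

Finally, $q(3.1)<0.0496$, so $k_{0.05}\le3.1$. Since $p(3.1)>0.06008$, the last assertion follows. ∎

### 2.2. Failure in large saturated designs

An orthogonal saturated two-level design with more than two runs has a run size divisible by four. From now on we therefore take
$$
h=4s+3,\qquad r=s+2,\qquad \mu_r=E|Z|^r,
$$
where $s\ge2$ and $Z\sim N(0,1)$. Then $M=A_{(2s+2)}$ and $K\ge2s+2$.

For a set $J$ of $r$ indices, let $K_J$ be the value of $K$ after the $A_j$, $j\in J$, are replaced by zeros. Define
$$
W_J=2I(K_J=2s+2)+I(K_J=2s+3),\qquad d_j=e^{-\beta_j^2/2}.
$$
For a set $N$ of indices with $1\in N$ and $\beta_i=0$ for all $i\in N$, define
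$$
\Gamma_N(\boldsymbol\beta)=\frac{|N|}{\mu_r}\sum_{\substack{J\subset\{2,\ldots,h\}\\|J|=r}}\Big(\prod_{j\in J}d_j\Big)\,
E_{\boldsymbol\beta}\Big[A_1^r\,W_J\,I\big(A_1=\max_{i\in N\setminus J}A_i\big)\Big]. \tag{2.1}
$$
We abbreviate $\Gamma_{\{1\}}$ to $\Gamma$.

**Proposition 2.1.** *As $k\to\infty$,*
$$
k^rP_{\boldsymbol\beta}\Big(\max_{i\in N}A_i>kS\Big)\to(2/\pi)^{r/2}\mu_r\,\Gamma_N(\boldsymbol\beta).
$$
*Consequently, with $N=\{i:\beta_i=0\}$,*
$$
\lim_{\alpha\to0}\frac{\mathrm{IER}_\alpha(\boldsymbol\beta)}\alpha=\frac{\Gamma(\boldsymbol\beta)}{\Gamma(\mathbf 0)},\qquad
\lim_{\alpha\to0}\frac{\mathrm{EER}_\alpha(\boldsymbol\beta)}\alpha\ge\frac{\Gamma_N(\boldsymbol\beta)}{h\,\Gamma(\mathbf 0)}. \tag{2.2}
$$

**Proof.** By exchangeability, the probability equals $|N|\,P(A_1>kS,\ A_1=\max_NA_i)$. We always have $S\ge A_{(r)}/2$. So $A_1>kS$ forces the $r$ smallest values below $2A_1/k$, and for $k>2$ their index set $J$ excludes $1$.

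Split the event according to $J$. When $J$ indexes the $r$ smallest values, $K=K_J$. Fix the $A_i$ with $i\notin J$, and substitute $A_j=b_j/k$ for $j\in J$. The Jacobian is $k^{-r}$. As $k\to\infty$,
$$
kS\to\begin{cases}(b_{(r-1)}+b_{(r)})/2&\text{if }K_J=2s+2,\\ b_{(r)}&\text{if }K_J=2s+3,\\ \infty&\text{otherwise.}\end{cases}
$$
Consider the set of $\mathbf b\in(0,\infty)^r$ for which this limit is below $A_1$. In the second case its volume is $A_1^r$. In the first case its volume is
$$
(r-1)\int_0^1v^{r-2}\Big(\frac{2A_1}{1+v}\Big)^rdv=2A_1^r.
$$
In all cases it is $W_JA_1^r$.

The density of $A_j$ is bounded by $\sqrt{2/\pi}$ and tends to $\sqrt{2/\pi}\,d_j$ at zero. The integrand is dominated by $(2/\pi)^{r/2}I(\max_jb_j<2A_1)$, which is integrable. The first assertion follows by dominated convergence.

The constants $\Gamma(\mathbf 0)$ and $\Gamma_{\{1,\ldots,h\}}(\mathbf 0)$ are positive, and the second is at most $h\Gamma(\mathbf 0)$. Inverting the null tails to find $k_\alpha$ and $k^*_\alpha$ gives (2.2). ∎

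Let $\boldsymbol\beta^t$ have its first $2s+3$ coordinates equal to zero and its other $2s$ coordinates equal to $t$. With $B=1.057$, put
$$
\rho_s=\frac{(2s+2)!\,(2s)!\,(10s)^s}{1.001\,(2+0.91s)\,s!\,(4s+2)!\,B^{2s}},\qquad
\rho_s^*=\frac{2s+3}{4s+3}\big(1-s2^{-(s+3)/2}\big)\rho_s.
$$

**Theorem 2.2.** *Let $s\ge11$, that is, let the design have at least 48 runs. Then*
$$
\liminf_{t\to\infty}\lim_{\alpha\to0}\frac{\mathrm{IER}_\alpha(\boldsymbol\beta^t)}\alpha\ge\rho_s>2.22,\qquad
\liminf_{t\to\infty}\lim_{\alpha\to0}\frac{\mathrm{EER}_\alpha(\boldsymbol\beta^t)}\alpha\ge\rho_s^*>1.
$$
*Thus there is a fixed finite configuration at which both error rates exceed $\alpha$ for all sufficiently small $\alpha$.*

The proof rests on two lemmas, one for the numerators in (2.2) and one for the denominator.

**Lemma 2.1.** *With $N=\{1,\ldots,2s+3\}$,*
$$
\liminf_{t\to\infty}\Gamma(\boldsymbol\beta^t)\ge\binom{2s+2}{s+2},\qquad
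\liminf_{t\to\infty}\Gamma_N(\boldsymbol\beta^t)\ge(2s+3)\binom{2s+2}{s+2}\big(1-s2^{-(s+3)/2}\big).
$$

**Proof.** Keep only the terms of (2.1) with $J\subset N$, and write $X_i=\beta_i^t+Z_i$. For fixed $Z_1,\ldots,Z_h$ and large $t$, the median defining $K_J$ is one of the $s+1$ values indexed by $N\setminus J$. All $2s$ active estimates are then trimmed, so $W_J\ge1$. Fatou's lemma gives the first bound.

For the second bound, use $\bar u(x)\le e^{-x^2/2}$. For each of the $s$ indices $i\in N\setminus(J\cup\{1\})$,
$$
E[A_1^rI(A_i>A_1)]\le E[A_1^re^{-A_1^2/2}]=2^{-(r+1)/2}\mu_r.
$$
A union bound completes the proof. ∎

The next lemma uses an elementary tail estimate. The function $\log\bar u$ is concave, and its tangent at $0.4$ gives $\bar u(x)\le1.057e^{-1.068x}$ for $x\ge0$. With $z=\sqrt{2/\pi}\,y$, we therefore have
$$
u(y)\le z,\qquad u(\lambda y)-u(y)\le2.75z,\qquad \bar u(\lambda y)\le Be^{-5z}. \tag{2.3}
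$$

**Lemma 2.2.** *For $s\ge11$,*
$$
\Gamma(\mathbf 0)\le1.001\binom{4s+2}{s+2}(2+0.91s)\,Q_s,\qquad\text{where}\quad Q_s=\frac{(3s)!\,B^{2s}}{(2s)!\,(10s)^s}.
$$

**Proof.** All terms of (2.1) are equal, so fix $J$. Let $Y_1<\cdots<Y_{3s+1}$ be the ordered values outside $J$. The median defining $K_J$ is $Y_s$.

If $W_J>0$, some value is trimmed, so $Y_{3s+1}\ge\lambda Y_s$. Hence $\sum_{i\le s}Y_i^r\le s\lambda^{-r}Y_{3s+1}^r$ on this event. Since $W_J$ is symmetric in the values outside $J$, exchangeability gives
$$
E[A_1^rW_J]\le(1+s\lambda^{-r})E[A_1^rW_JI(A_1>Y_s)].
$$
The first factor is below $1.001$.

Let $V$ be the $s$th smallest of the $3s$ values outside $J\cup\{1\}$. Let $D$ be the number of these values in $(V,\lambda V)$. On $\{A_1>Y_s\}$ we have $Y_s=V$ and $K_J\ge2s+2+D$. As $D$ is independent of $A_1$,
$$
E[A_1^rW_J]\le1.001\,\mu_r\{2P(D=0)+P(D=1)\}.
$$
Now
$$
P(D=i)=\frac{(3s)!}{(s-1)!\,i!\,(2s-i)!}\int_0^\infty u(y)^{s-1}\{u(\lambda y)-u(y)\}^i\,\bar u(\lambda y)^{2s-i}\,du(y).
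$$
Applying (2.3) and $du(y)\le dz$ leaves gamma integrals, which give
$$
P(D=0)\le Q_s,\qquad P(D=1)\le\frac{0.55s}{B}\Big(\frac{2s}{2s-1}\Big)^{s+1}Q_s.
$$
The power in the last bound decreases in $s$ and is below $1.748$ at $s=11$. Thus $P(D=1)\le0.91sQ_s$, and the lemma follows. ∎

**Proof of Theorem 2.2.** Substituting Lemmas 2.1 and 2.2 into (2.2) gives the bounds $\rho_s$ and $\rho_s^*$. Direct evaluation gives $\rho_{11}>2.22$. For $s\ge11$,
$$
\frac{\rho_{s+1}}{\rho_s}=\frac{(2s+4)(2s+1)}{4(4s+5)(4s+3)}\cdot\frac{10(1+1/s)^s}{B^2}\cdot\frac{2+0.91s}{2.91+0.91s}
\ge\frac1{16}\cdot\frac{26}{1.118}\cdot0.929>1.35.
$$
Hence $\rho_s>2.22$ and $\rho_s^*\ge\frac12\cdot\frac{117}{128}\,\rho_s>1$ for all $s\ge11$. ∎

**Remark 2.1.** Proposition 2.1 also covers the original critical values of Lenth (1989), which come from a $t$ distribution with $h/3$ degrees of freedom. These grow like $\alpha^{-3/h}$, so the resulting error rates are of order $\alpha^{3r/h}$. For $h\ge19$ we have $3r<h$. The ratio of actual to nominal level then tends to infinity as $\alpha\to0$, even at $\boldsymbol\beta=\mathbf 0$.

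### 2.3. The worst-case inflation

We now show that no configuration, including those with many moderate effects, is exponentially worse than $\boldsymbol\beta^t$ with $t$ large. Define
$$
\mathcal R_h=\sup_{\boldsymbol\beta:\,\beta_1=0}\ \lim_{\alpha\to0}\frac{\mathrm{IER}_\alpha(\boldsymbol\beta)}\alpha,\qquad
m=\max_{y>0}u(y)\,\bar u(\lambda y)^2.
$$
Taking $y=0.12$ gives $m>0.0406$. By (2.3), $m\le B^2/(10e)<0.0412$. In particular, $m<1/16$.

**Theorem 2.3.** *As $h=4s+3\to\infty$,*
$$
\mathcal R_h^{1/h}\to(16m)^{-1/4}\in(1.109,\,1.114).
$$

The upper bound is a maximization over $\boldsymbol\beta$ with constraints on how many estimates are small, moderate and large. Two Lagrange multipliers separate it into one-dimensional problems. The following lemma solves these by the usual monotone likelihood ratio argument (Karlin and Rubin, 1956).

**Lemma 2.3.** *Let $a,b,y>0$, and suppose that $\Lambda=a+bu(y)+\bar u(\lambda y)\ge1$. Then, for every $\beta$ and $X\sim N(\beta,1)$,*
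$$
ae^{-\beta^2/2}+bP(|X|<y)+P(|X|\ge\lambda y)\le\Lambda.
$$

**Proof.** The left side minus $\Lambda$ equals $e^{-\beta^2/2}\int_{[0,\infty)}\cosh(\beta x)\,\nu(dx)$, where
$$
\nu(dx)=a\,\delta_0(dx)+\{bI(x<y)+I(x\ge\lambda y)-\Lambda\}\,du(x).
$$
This signed measure has total mass zero. Take $x_0=y$ if $b\ge\Lambda$, and $x_0=0$ otherwise. Then $\nu$ is non-negative on $[0,x_0]$ and non-positive on $(x_0,\infty)$. Since $\cosh(\beta x)$ is non-decreasing in $x$, the integral is at most $\cosh(\beta x_0)\,\nu([0,\infty))=0$. ∎

**Lemma 2.4.** *If $u(x)\ge1/2$, then $u(x/\lambda)\le u(x)^2$.*

**Proof.** For $x\le1.19$ we have $u(x/\lambda)<1/4$. Now let $x>1.19$. The hazard rate of $|Z|$ is at least $\sqrt{2/\pi}$, so
$$
\bar u(x/\lambda)/\bar u(x)\ge\exp\{\sqrt{2/\pi}\,(1-1/\lambda)x\}>2.
$$
Hence $u(x/\lambda)\le1-2\bar u(x)\le u(x)^2$. ∎

**Proof of Theorem 2.3.** Suppose that $W_J>0$. Among the $3s$ values outside $J\cup\{1\}$, let $y$ be the $(s-1)$th smallest. The median defining $K_J$ is at least $y$. At least $2s$ values are trimmed, so at least $2s-1$ of these $3s$ values exceed $\lambda y$.

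The $3s$ values thus consist of $y$ itself, $s-2$ values below $y$, $2s-1$ values above $\lambda y$, and two others. Take a union bound over the index of $y$ and the indices of the two others, and condition on $y$. None of these events involves $A_1$, and $W_J\le2$. Therefore
$$
\Gamma(\boldsymbol\beta)\le2h^3\max_L\sup_{y>0}\Pi_L(y). \tag{2.4}
$$
Here $L$ ranges over the subsets of $\{2,\ldots,h\}$ of size $4s-1$, and $\Pi_L(y)$ is the coefficient of $a^{s+2}b^{s-2}$ in
$$
\prod_{j\in L}\{ad_j+bP(A_j<y)+P(A_j\ge\lambda y)\}.
$$

Write $u=u(y)$ and $v=\bar u(\lambda y)$, and choose $b=a/u$. The polynomial has non-negative coefficients, so Lemma 2.3 gives
$$
\Pi_L(y)\le a^{-2s}u^{s-2}(2a+v)^{4s-1}\qquad\text{whenever }2a+v\ge1. \tag{2.5}
$$
If $v\le1/2$, take $a=(1-v)/2$. By Lemma 2.4, $u\le(1-v)^2$, so
$$
\Pi_L(y)\le4^s(1-v)^{-4}\le16\cdot4^s.
$$
If $v>1/2$, take $a=v/2$. Then
$$
\Pi_L(y)\le2^{6s-1}u^{s-2}v^{2s-1}\le2^{6s-1}m^{s-2}\le128\cdot4^s. \tag{2.6}
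$$
Combining these bounds with (2.4) and Lemma 2.1, we get
$$
\binom{2s+2}{s+2}\le\sup_{\boldsymbol\beta:\,\beta_1=0}\Gamma(\boldsymbol\beta)\le256h^3\,4^s. \tag{2.7}
$$

At $\boldsymbol\beta=\mathbf 0$, every factor of the polynomial equals $2a+v$. So (2.5) needs no restriction on $a$, and (2.6) holds for all $y$. Thus
$$
\Gamma(\mathbf 0)\le h^3\,64^sm^{s-2}.
$$

For a lower bound, let $y_0$ attain $m$. Suppose that $A_1>\lambda y_0$, that $s$ of the other values outside $J$ are below $y_0$, and that the remaining $2s$ exceed $\lambda y_0$. Then $W_J=2$. Since $E[A_1^rI(A_1>x)]\ge\mu_r\bar u(x)$,
$$
\Gamma(\mathbf 0)\ge2\,\bar u(\lambda y_0)\binom{4s+2}{s+2}\binom{3s}{s}m^s.
$$
By Stirling's formula, $\Gamma(\mathbf 0)^{1/s}\to64m$. Together with (2.2) and (2.7), this gives $\mathcal R_h^{1/s}\to1/(16m)$, as required. ∎

## 3. Numerical Evaluation of the Bounds

The entries below are values of the closed-form bounds in Section 2, rounded so that they remain valid bounds. No simulation is involved.

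### 3.1. Four contrasts

By Theorem 2.1, strong control of the IER fails whenever $q(k)\le\alpha<p(k)-10^{-6}$ for some $k\in[2,\lambda]$.

| $k$ | Size at $\boldsymbol\beta=\mathbf 0$ is at most | Size at $\boldsymbol\beta=(0,0,0,20)$ exceeds |
|---|---|---|
| 3.75 | 0.0310 | 0.0422 |
| 3.4 | 0.0395 | 0.0507 |
| 3.1 | 0.0496 | 0.0600 |
| 2.9 | 0.0586 | 0.0677 |
| 2.8 | 0.0640 | 0.0721 |

The intervals in consecutive rows overlap. Control therefore fails at every level in $[0.031,\,0.072]$.

### 3.2. Large designs

The next table gives the lower bounds of Theorem 2.2 on the limiting ratio of actual to nominal level.

| Runs | Contrasts $h$ | Active effects | IER ratio | EER ratio |
|---|---|---|---|---|
| 48 | 47 | 22 | 2.22 | 1.08 |
| 64 | 63 | 30 | 8.9 | 4.5 |
| 96 | 95 | 46 | 170 | 88 |
| 128 | 127 | 62 | 3700 | 1890 |

In each case fewer than half of the effects are active, so the initial median $M$ has not broken down.

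## 4. Concluding Remarks

Calibration at the complete null does not give Lenth's test strong control of either error rate. The guarantee that Wang and Voss (2001, 2003) proved for monotone scale estimators therefore does not extend to the pseudo standard error.

A small change in the critical values would not repair this at all levels. Suppose that values $k'_\alpha$ control the IER strongly. By Proposition 2.1,
$$
\liminf_{\alpha\to0}k'_\alpha/k_\alpha\ge\mathcal R_h^{1/r}.
$$
By Theorem 2.3, the right side tends to $1/(16m)>1.5$ as $h$ grows. At small levels in large designs, the critical values would have to rise by more than half.

Our counterexample at a conventional level has only four contrasts. The results for large designs concern the limit $\alpha\to0$, use nearly half of the effects as active, and do not say how small $\alpha$ must be. They do not decide whether the 5% test is valid in the 8-, 16- and 32-run designs. They do show that any proof for those cases must use the particular level or design size.

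## References

Hamada, M., Balakrishnan, N. (1998). Analyzing unreplicated factorial experiments: a review with some new proposals. *Statistica Sinica* 8, 1–41.

Karlin, S., Rubin, H. (1956). The theory of decision procedures for distributions with monotone likelihood ratio. *Annals of Mathematical Statistics* 27, 272–299.

Lenth, R. V. (1989). Quick and easy analysis of unreplicated factorials. *Technometrics* 31, 469–473.

Loughin, T. M. (1998). Calibration of the Lenth test for unreplicated factorial designs. *Journal of Quality Technology* 30, 171–175.

Voss, D. T. (1988). Generalized modulus-ratio tests for analysis of factorial designs with zero degrees of freedom for error. *Communications in Statistics: Theory and Methods* 17, 3345–3359.

Voss, D. T., Wang, W. (2006). Analysis of orthogonal saturated designs. In: Dean, A., Lewis, S. (Eds.), *Screening: Methods for Experimentation in Industry, Drug Discovery, and Genetics*. Springer, New York.

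Wang, W., Voss, D. T. (2001). Control of error rates in adaptive analysis of orthogonal saturated designs. *Annals of Statistics* 29, 1058–1065.

Wang, W., Voss, D. T. (2003). On adaptive estimation in orthogonal saturated designs. *Statistica Sinica* 13, 727–737.

Ye, K. Q., Hamada, M. (2000). Critical values of the Lenth method for unreplicated factorial designs. *Journal of Quality Technology* 32, 57–66.
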